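\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Exact dynamical generation of arbitrary spin-orbit couplings for neutral atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Abelian spin-orbit coupling (SOC) can be imitated in atomic gases by alternating between one-dimensional couplings, as proposed by Xu and You [Phys. Rev. A \textbf{85}, 043605 (2012)]. That scheme and its successors rest on an expansion in the driving period and hold at small momenta. We show how to dispense with the expansion. A modulated harmonic trap with one spin-dependent pulse per period reproduces the evolution under any SOC exactly, for every period, momentum and spin. A single quadrupole field gives any non-Abelian linear SOC, including the isotropic Weyl type. The pulse acts when the trap focuses the atoms, and we prove that this is necessary. In a class of drives that includes Raman beams, optical lattices and gradient kicks, every sequence without such a pulse has zero worst-case fidelity with free Rashba or Weyl evolution. With bounded interactions our protocol converges uniformly over all many-atom states, and with mean-field contact interactions it converges to the spin-orbit coupled Gross-Pitaevskii dynamics.
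\end{abstract}

\maketitle

{\it Introduction.}
Spin-orbit coupling (SOC) has to be engineered in a gas of neutral atoms. One pair of Raman beams couples one component of the momentum to one component of the spin \cite{lin}. The Rashba, Dresselhaus and Weyl couplings involve several noncommuting spin components. They give a ring or a sphere of degenerate energy minima, and any anisotropic correction lifts this degeneracy.

Static laser schemes have produced SOC in two and three dimensions \cite{expts}. They approach the pure linear couplings at large intensity \cite{campbell} or near a point of the Brillouin zone \cite{wang}. Xu and You \cite{xu} proposed instead to switch between two one-dimensional couplings, which gives any mixture of Rashba and Dresselhaus terms to first order in the period. Magnetic gradient pulses extend this idea to any spin and to the Weyl coupling \cite{xyu,asj}, and Goldman and Dalibard analyzed the higher orders \cite{goldman}. One-dimensional versions have been demonstrated \cite{luo}, enhanced by a trap resonance \cite{wu}, and freed from micromotion effects \cite{burba}. To our knowledge, all pulsed schemes for non-Abelian SOC are approximate.

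A separate line of work uses the symmetry of the oscillator between position and momentum. Braun \cite{braun} and Suchet {\it et al.} \cite{suchet} noted that a trapped atom in a quadrupole field becomes a Rashba particle when the two variables are relabeled. A quarter oscillation performs this exchange physically \cite{murthy}, and operations in the resulting Fourier plane have been proposed for imaging \cite{jochim} and in lattices \cite{roth}. Closed sequences of harmonic pulses are the evolution loops of Mielnik \cite{mielnik}. Our protocols are built from these ingredients.

In this Letter we set $\hbar=m=1$, work in $d\le3$ dimensions, and aim at
\begin{equation}
H_*=\frac{p^2}{2}+\frac{\omega^2r^2}{2}+h(\bm p),\qquad \omega\ge0 ,
\label{target}
\end{equation}
where $h$ is a Hermitian matrix on the internal states. It may be any function for which $H_*$ is essentially self-adjoint. The main case is the linear SOC of a spin $F\ge1/2$,
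\begin{equation}
h(\bm p)=(\alpha\bm p+\bm b)\cdot\bm F ,
\label{linear}
\end{equation}
with $\alpha$ a real $3\times d$ matrix. This SOC is non-Abelian when $\alpha$ has rank two or three. We first construct drives whose evolution over a period $T$ equals $e^{-iTH_*}$, for any $T$. We then prove that focusing is necessary, and finally include interactions. Constant overall phases are dropped throughout.

{\it The Xu-You protocol.}
After relabeling the axes and omitting Zeeman terms, one cycle of Ref.~\cite{xu} is
\begin{equation}
U(T)=e^{-iTp^2/2}\,e^{ivTp_y\sigma_x}\,e^{-ivTp_x\sigma_y}.
\end{equation}
Adding the exponents gives the Rashba term $v(p_x\sigma_y-p_y\sigma_x)$. The actual quasienergies $p^2/2\pm\epsilon$ follow from the trace, $\cos\epsilon T=\cos(vTp_x)\cos(vTp_y)$, so that
\begin{equation}
\epsilon=vp\left[1-\frac{v^2T^2p_x^2p_y^2}{6p^2}+\cdots\right].
\end{equation}
The ring of minima is warped, and the Rashba form is lost once $vpT\sim1$. More elaborate sequences can cancel the leading corrections. We show below that they all fail at large momentum.

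{\it Generating arbitrary SOC exactly.}
Our first protocol uses a spin-independent trap $H_\Omega=(p^2+\Omega^2r^2)/2$. A quarter oscillation, $Q=e^{-i\pi H_\Omega/2\Omega}$, obeys
\begin{equation}
Q^\dagger\bm rQ=\bm p/\Omega,\quad Q^\dagger\bm pQ=-\Omega\bm r,\quad Q^4=(-1)^d .
\label{quarter}
\end{equation}
Each period consists of a quarter oscillation, a pulse of length $\tau$, and the remaining three quarters. Thus $T=\tau+2\pi/\Omega$. During the pulse the trap is stiffened and a position-dependent spin coupling is on,
\begin{equation}
H_P=\frac{p^2}{2}+\frac{T}{\tau}\left[\frac{\Omega^2r^2}{2}+h(\Omega\bm r)\right].
\label{pulse}
\end{equation}
The motion during the pulse is kept in full. By Eq.~(\ref{quarter}),
\begin{equation}
\tau\,Q^\dagger H_PQ=T\left[\frac{p^2}{2}+h(\bm p)\right]+\frac{\tau\Omega^2r^2}{2}.
\end{equation}
This equals $TH_*$ when $\tau\Omega^2=T\omega^2$. Both conditions on $\tau$ are met by
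\begin{equation}
\Omega=\frac{\pi}{T}+\sqrt{\frac{\pi^2}{T^2}+\omega^2},\qquad
\tau=\frac{\omega^2}{\Omega^2}\,T ,
\label{params}
\end{equation}
and we obtain
\begin{equation}
U(T)=Q^3e^{-i\tau H_P}Q=e^{-iTH_*}.
\label{exact}
\end{equation}

Equation~(\ref{exact}) is an operator identity with no small parameter. It holds with the bare mass, and every symmetry of $H_*$ is a symmetry of $U(T)$. For $\omega>0$ all steps have finite duration and amplitude. For $\omega=0$, the case of Ref.~\cite{xu}, the pulse becomes the kick $\exp\{-iT[\Omega^2r^2/2+h(\Omega\bm r)]\}$. It is then impulsive, as the gradient pulses of Ref.~\cite{xu} are.

A second protocol for $\omega=0$ confines all control to an arbitrarily short window $0\le t\le\tau$ of each period. It also lets us choose a scale $L_i$, with $|L_i|>\tau$, separately for each axis. A free flight of length $s$, a thin lens $e^{-i\kappa r_i^2/2}$, and a Fourier transform of scale $L$ act on $(r_i,p_i)$ through
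\begin{gather}
\mathsf D(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\mathsf C(\kappa)=\begin{pmatrix}1&0\\-\kappa&1\end{pmatrix},\nonumber\\
\mathsf J(L)=\begin{pmatrix}0&L\\-1/L&0\end{pmatrix}.
\end{gather}
Such a matrix fixes the unitary up to a phase. Multiplication shows that any real $\mathsf S$ of unit determinant with $\mathsf S_{12}\ne0$ is made by three lenses,
\begin{gather}
\mathsf S=\mathsf C(\kappa_2)\mathsf D(s)\mathsf C(\kappa_0)\mathsf D(s)\mathsf C(\kappa_1),\label{three}\\
\kappa_0=\frac{2s-\mathsf S_{12}}{s^2},\quad
\kappa_j=\frac1s-\frac{1+\mathsf S_{jj}}{\mathsf S_{12}}\quad(j=1,2).\nonumber
\end{gather}

Divide the window into $2d$ slots of length $2s$, so that $s=\tau/4d$. Axis $i$ receives lenses only in slot $i$, denoted $[t_1,t_2]$, and in slot $d+i$, denoted $[t_3,t_4]$. In these slots we apply, respectively,
\begin{align}
\mathsf S&=\mathsf D(t_2-\tau/2)\,\mathsf J(L_i)\,\mathsf D(-t_1),\nonumber\\
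\mathsf S&=\mathsf D(t_4)\,\mathsf J(-L_i)\,\mathsf D(\tau/2-t_3).
\label{slots}
\end{align}
The upper right entry of $\mathsf D(a)\mathsf J(L)\mathsf D(c)$ is $L-ac/L$. It is nonzero here because $|a|,|c|\le\tau<|L_i|$, so Eq.~(\ref{three}) applies.

The accumulated matrix of axis $i$ is $\mathsf J(L_i)$ at $t=\tau/2$. Since $\mathsf J(-L)\mathsf J(L)=1$, it is $\mathsf D(t)$ for $t\ge t_4$. A kick $e^{-iW(\bm r)}$ at $t=\tau/2$ therefore gives
\begin{equation}
U(T)=e^{-iTp^2/2}\,e^{-iW(L_1p_1,\dots,L_dp_d)} .
\label{exact2}
\end{equation}
The two factors commute. The choice $W(\bm r)=Th(r_1/L_1,\dots,r_d/L_d)$ again yields $U(T)=e^{-iTH_*}$.

A real magnetic field must be free of divergence and curl. The planar quadrupole $\bm{\mathcal B}\propto(x,-y,0)$ is allowed, and in either protocol it gives $h=v(p_xF_x-p_yF_y)$. Uniform spin rotations before and after the pulse turn this into the Rashba form. More generally, $\mathcal B_x-i\mathcal B_y\propto(x+iy)^n$ is a vacuum field. For $\omega=0$ it gives $h\propto(p_x+ip_y)^nF_++{\rm H.c.}$ for any $n$.

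For a general linear SOC, the polar decomposition gives axes in which $\alpha=R\,{\rm diag}(\alpha_1,\alpha_2,\alpha_3)$, with $R$ a proper rotation and $\alpha_i$ real. A quadrupole kick has $W=\sum_iG_ir_iF_i$ with $\sum_iG_i=0$. Take $G\propto(1,1,-2)$ for rank three. For rank two, with $\alpha_3=0$, take $G\propto(1,-1,0)$ and leave the third axis alone. Set
\begin{equation}
L_i=T\alpha_i/G_i .
\end{equation}
Equation~(\ref{exact2}) then contains $\sum_i\alpha_ip_iF_i$. The spin rotations supply $R$, and a uniform field during the kick supplies $\bm b$. Hence one quadrupole kick per period realizes every non-Abelian SOC of the form (\ref{linear}). For example, $L\propto(1,1,-1/2)$ gives the Weyl coupling $v\,\bm p\cdot\bm F$.

For an estimate, apply the first protocol to $^{87}$Rb with $F=1$, $\omega=2\pi\times50$~Hz and $\Omega=2\omega$. Then $T=13.3$~ms and $\tau=3.3$~ms, and the trap frequency during the pulse is $200$~Hz. In ordinary units the gradient obeys $|g_F|\mu_B\mathcal B'=mv\Omega T/\tau$. A coupling equal to the recoil velocity, $v=5.9$~mm/s, needs $46$~G/cm. At $p=mv$ one has $vpT/\hbar\approx600$, whereas a high-frequency expansion needs this number to be small.

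{\it Why focusing is necessary.}
Consider an atom with finitely many internal levels, among them the spin $F$, driven by
\begin{equation}
H(t)=\frac{p^2}{2}+\frac{\bm r\cdot K(t)\bm r}{2}+V(\bm r,t)+[\bm c(t)\cdot\bm r]\,\Gamma(t)
\label{class}
\end{equation}
and by finitely many kicks $e^{-iW_j(\bm r)}$. The curvature $K$ is spin independent and bounded, apart from finitely many thin lenses. The matrices $V$, $\Gamma$ and $W_j$ are Hermitian. We assume that $V$, $\nabla V$, $\nabla W_j$ and $\bm c$ are bounded, and that $\Gamma$ is piecewise constant in time.

This class contains Raman beams, optical lattices and rf fields with any time dependence, as well as quadrupole kicks and one-axis gradients of any duration. It includes the pulse sequences of Refs.~\cite{xu,xyu,asj} and all composite sequences made from them. It does not include an unbounded noncommuting gradient applied for a finite time.

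Let $M(t)$ be the evolution under the first two terms of Eq.~(\ref{class}), and write
\begin{equation}
M^\dagger(t)\,\bm r\,M(t)=A(t)\bm r+B(t)\bm p .
\end{equation}
We call $t$ {\it focal} if $A(t)\alpha^T=0$. Without traps and lenses, $A=1$ and there are no focal times. Our result is the following.

{\it Let $U_*=e^{-iTH_*}$, with $\omega=0$ and $h$ a non-Abelian linear SOC. If no kick $W_j$ acts at a focal time, the evolution $U$ over any time $T>0$ satisfies}
\begin{equation}
\inf_{\|\psi\|=1}|\langle U_*\psi|U\psi\rangle|=0 .
\label{nogo}
\end{equation}
In particular $\|U-e^{i\theta}U_*\|\ge\sqrt2$ for every $\theta$, however many pulses are used. The proof has four steps.

(1) {\it Elementary factors.} Let $\mathcal D_z$ displace position and momentum by $z=(\bm x,\bm k)$, and put $X(z)=\mathcal D_z^\dagger X\mathcal D_z$. Call a bounded operator $X$ elementary if

(a) for each vector $\phi$, the set of all $X(z)\phi$ is relatively compact, and

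(b) $X(z)$ is constant along some direction $e=(\bm e_r,\bm e_p)$ with $\alpha\bm e_p\ne0$.

One example is $X=M^\dagger(t)f(\bm r)M(t)$, with $f$ bounded and Lipschitz and $t$ not focal. Here $X(z)=M^\dagger f(\bm r+A\bm x+B\bm k)M$. By the Arzel\`a-Ascoli theorem, any sequence of translates of $f$ has a locally uniformly convergent subsequence. Dominated convergence then gives (a). The components of $M^\dagger\bm rM$ commute, so $AB^T=BA^T$. Thus $e=(-B^T\bm u,A^T\bm u)$ gives (b), for any $\bm u$ with $\alpha A^T\bm u\ne0$.

A second example is the evolution under the last term of Eq.~(\ref{class}), in the interaction picture of $M$, over an interval where $\Gamma$ is constant. Commutators of linear forms in $\bm r$ and $\bm p$ are numbers. The evolution is therefore $\sum_\gamma P_\gamma e^{i\theta_\gamma}e^{-i\gamma\ell(\bm r,\bm p)}$, where $P_\gamma$ are the spectral projectors of $\Gamma$ and $\ell$ is linear. Displacement only adds the phases $e^{-i\gamma\ell(z)}$, which gives (a). The kernel of $\ell$ has codimension at most one, so it is not contained in the subspace $\alpha\bm k=0$, of codimension at least two. This gives (b).

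Focal times are isolated. Indeed, they are zeros of a nonzero solution $A(t)\alpha^T\bm u$ of $\ddot{\bm x}=-K\bm x$, whose velocity cannot vanish at a zero. Now write $U=M(T)U_I$ and expand $U_I$ in a Dyson series in $V$. The term of order $j$ is bounded by $(T\sup\|V\|)^j/j!$. For almost all values of its time arguments, the integrand is a finite product of elementary factors.

(2) {\it Test states.} For $\alpha\bm k\ne0$, let $\bm n=\alpha\bm k/|\alpha\bm k|$, and let $\chi_{\bm k}$ be the spinor with $\bm n\cdot\bm F=F$. Fix a normalized Gaussian $\phi$ and put
\begin{equation}
\psi_z=\mathcal D_z\phi\chi_{\bm k},\qquad O(z)=\langle U_*\psi_z|U\psi_z\rangle .
\end{equation}
We show that the average of $O(\lambda z)$ over $|z|<1$ tends to zero as $\lambda\to\infty$. The set of all overlaps $\langle U_*\psi|U\psi\rangle$ is convex by the Toeplitz-Hausdorff theorem, so Eq.~(\ref{nogo}) follows.

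At fixed $\bm p$, the vector $\lambda\alpha\bm k+\alpha\bm p+\bm b$ has direction tending to $\bm n$ and length $\lambda|\alpha\bm k|+\bm n\cdot(\alpha\bm p+\bm b)+o(1)$. Dominated convergence in $\bm p$ gives, in norm,
\begin{equation}
e^{-iTh(\bm p+\lambda\bm k)}\phi\chi_{\bm k}=e^{-i\lambda\Phi(z)}\eta_{\bm k}+o(1),
\end{equation}
where $\Phi(z)=TF|\alpha\bm k|$ and $\eta_{\bm k}=e^{-iTF\bm n\cdot(\alpha\bm p+\bm b)}\phi\chi_{\bm k}$. Put $M'=e^{iTp^2/2}M(T)$. By dominated convergence in the Dyson series, it suffices to prove
\begin{equation}
\int_{|z|<1}\!dz\,e^{i\lambda\Phi}\langle\eta_{\bm k}|M'(\lambda z)X(\lambda z)|\phi\chi_{\bm k}\rangle\to0
\label{goal}
\end{equation}
for each product $X=X_n\cdots X_1$ of elementary factors.

(3) {\it Reduction to a scalar integral.} By (a) and induction on $j$, all vectors $X_j(\lambda z)\cdots X_1(\lambda z)\phi\chi_{\bm k}$ lie in one compact set. Let $\mathsf S'$ be the phase-space matrix of $M'$. Up to a phase, $M'(\lambda z)=\mathcal D_{\lambda(\mathsf S'-1)z}M'$. Large displacements tend weakly to zero, uniformly on compact sets. If $\mathsf S'\ne1$, the integrand of Eq.~(\ref{goal}) thus tends to zero for almost every $z$, and we are done.

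If $\mathsf S'=1$, then $M'$ is a phase. Insert a finite-rank projector on both sides of every factor. By compactness, the error can be made arbitrarily small, uniformly in $z$ and $\lambda$. What remains is a finite sum of integrals
\begin{equation}
I=\int dz\,\rho(z)\,e^{i\lambda\Phi(z)}\prod_{j=1}^ng_j(z).
\label{osc}
\end{equation}
The function $\rho$ is bounded, compactly supported and independent of $\lambda$. Each $g_j$ is a matrix element of $X_j(\lambda z)$. It is bounded uniformly in $\lambda$ and constant along the direction $e_j$ supplied by (b).

(4) {\it Decay of $I$.} Choose one more direction $e_0$ with $\alpha\bm e_{0,p}\ne0$. Put $\bm q=\alpha\bm k$ and $\bm y_j=\alpha\bm e_{j,p}$. Repeated differentiation gives
\begin{equation}
\partial_{e_0}\cdots\partial_{e_n}\Phi
=TF\,\frac{c_n\prod_{j=0}^n(\bm y_j\cdot\bm q)+q^2P(\bm q)}{|\bm q|^{2n+1}},
\label{deriv}
\end{equation}
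with $c_n=(-1)^n(2n-1)!!$ and $P$ a polynomial. On the range of $\alpha$, of dimension at least two, $q^2$ is irreducible over the reals. It cannot divide a product of nonzero real linear forms. Hence Eq.~(\ref{deriv}) is nonzero on an open set of full measure. After approximating $\rho$ in $L^1$ and splitting it into pieces, we may assume that it is supported in a compact convex set on which this derivative does not vanish.

We prove $I\to0$ by induction on $n$, for every smooth phase with this property. The argument is the differencing method used in Ref.~\cite{cltt}. For $n=0$, take $\Phi$ as the coordinate along $e_0$ and apply the Riemann-Lebesgue lemma. For $n\ge1$, integrate first along $e_n$, where $g_n$ is constant, and apply the Cauchy-Schwarz inequality in the other variables. With $z'=z+se_n$,
\begin{align}
|I|^2\le C\int ds\int dz\;&\rho(z')\overline{\rho(z)}\,e^{i\lambda[\Phi(z')-\Phi(z)]}\nonumber\\
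&\times\prod_{j<n}g_j(z')\overline{g_j(z)} .
\end{align}
The inner integral has the form (\ref{osc}) with $n-1$ factors. For $s\ne0$, the derivative $\partial_{e_0}\cdots\partial_{e_{n-1}}$ of its phase is nonzero by the mean value theorem. It therefore tends to zero, and dominated convergence in $s$ gives $I\to0$. This proves Eq.~(\ref{nogo}).

The result also limits the period. The case $\mathsf S'\ne1$ used only (a), which holds at focal times too. Any exact drive in the class therefore has $\mathsf S'=1$ and a focal time. For an isotropic trap, $A(t)$ is then a $T$-periodic scalar solution of $\ddot A=-KA$ that changes sign, so it has at least two zeros per period. Suppose that $K\le\Omega^2$ and that thin lenses act only at these zeros, where they do not affect $A$. Sturm comparison puts the zeros at least $\pi/\Omega$ apart, so $T\ge2\pi/\Omega$. The first protocol with $\omega=0$ attains this bound.

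{\it Interacting atoms.}
In the second protocol the atoms move and collide in the ordinary way outside the window. We use this to include interactions, for linear $h$ and fixed $L_i$.

Consider first $N$ atoms of either statistics, with total kinetic energy $H_0$ and total SOC $H_{\rm so}$. Let $Y(\bm r_1,\dots,\bm r_N)$ be a spin-independent potential that is bounded and has a bounded gradient. It may contain a lattice, disorder and pair interactions, and it stays on at all times. By Duhamel's formula, removing $Y$ from the window costs at most $\tau\|Y\|$ in norm. Replacing $e^{-i\tau H_0}$ by $e^{-i\tau(H_0+Y)}$ costs the same. Thus $U(T)$ is within $2\tau\|Y\|$ of $e^{-iT(H_0+Y)}e^{-iTH_{\rm so}}$.

Let $H=H_0+H_{\rm so}+Y$ and $u=t-T$. Since $H_0$ commutes with $H_{\rm so}$, the operator $e^{iuH_{\rm so}}e^{-itH}e^{iTH_{\rm so}}$ is the evolution from $0$ to $t$ under
\begin{equation}
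H_0+e^{iuH_{\rm so}}Ye^{-iuH_{\rm so}} .
\label{frame}
\end{equation}
This differs from $H_0+Y$ by at most $|u|\,\|[H_{\rm so},Y]\|$. The commutator equals $-i\sum_a(\alpha\nabla_aY)\cdot\bm F_a$ and is bounded. Integrating over one period and adding the errors of $n$ periods gives, at $t=nT$,
\begin{equation}
\|U(T)^n-e^{-itH}\|\le t\left[\frac T2\|[H_{\rm so},Y]\|+\frac{2\tau}{T}\|Y\|\right].
\label{manybody}
\end{equation}
For $\tau\propto T^2$ the error is of order $T$ for all states at once, with no momentum cutoff. By Eq.~(\ref{nogo}), the sequences of Refs.~\cite{xu,xyu,asj} admit no such bound, even for one free atom.

Contact interactions need more care, because focusing raises the density. Consider the Gross-Pitaevskii equation
\begin{equation}
i\partial_t\psi=H_*\psi+\mathcal N(\psi),\quad
\mathcal N_a=\sum_{bcd}g_{abcd}\,\psi_b^*\psi_c\psi_d .
\label{gp}
\end{equation}
In the driven system $\mathcal N$ is always on, and the trap $\omega$ is on outside the window. Fix a unit of length, and let $\Lambda=1+p^2+r^2$ and $\|\psi\|_\Lambda=\|\Lambda\psi\|$. For $d\le3$ the Sobolev inequalities give $\|\mathcal N(\psi)\|_\Lambda\le C\|\psi\|_\Lambda^3$, and $\mathcal N$ is Lipschitz on bounded sets. The commutators of $p^2$, $r^2$ and $h$ with $\Lambda$ are at most quadratic. The evolutions that they generate therefore have norm $1+O(t)$ in this space.

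During the window write the wave function as $M(t)\varphi$. On axis $i$, $M$ factors into a phase-space rotation, followed by a dilation by $w_i=(A_{ii}^2+B_{ii}^2)^{1/2}$ and a thin lens. The rotation commutes with $\Lambda$ and the lens commutes with $\mathcal N$. The dilation divides $\mathcal N$ by $w_i$, as in the scaling solutions of Ref.~\cite{castin}. Apart from the jump $\varphi\to e^{-iTh}\varphi$ at the kick,
\begin{equation}
\|\partial_t\varphi\|_\Lambda\le\frac{C\|\varphi\|_\Lambda^3}{w_1\cdots w_d}.
\end{equation}

In any free flight, the unit determinant implies $w_i^2=w_0^2+(t-t_0)^2/w_0^2\ge2|t-t_0|$ for some $w_0$ and $t_0$. A flight of length $s$ thus has $\int dt/w_i\le2\sqrt s$. Only one axis is in its slot at any time. The others have matrix $\mathsf D(t)$ or $\mathsf D(t-\tau/2)\mathsf J(L_j)$, so their $w_j$ are at least $w_{\min}=\min(1,|L_1|,\dots,|L_d|)$. Summing over the $4d$ flights,
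\begin{equation}
\int_0^\tau\frac{dt}{w_1\cdots w_d}\le\frac{4\sqrt{d\,\tau}}{w_{\min}^{\,d-1}} .
\label{stagger}
\end{equation}
On bounded sets the window therefore acts as $e^{-i\tau p^2/2}e^{-iTh}+O(\sqrt\tau)$. This is the reason for giving each axis its own slots. If two axes were focused together, the integral would contain the phase advance $\int dt/w^2$, which does not vanish with $\tau$.

Let $\psi$ solve Eq.~(\ref{gp}) with $\|\Lambda^2\psi\|$ bounded for $t\le t_*$. As in Eq.~(\ref{frame}), put $\xi(t)=e^{iuh}\psi(nT+t)$, so that $\xi(T)=\psi(nT+T)$. It obeys
\begin{equation}
i\partial_t\xi=\frac{p^2}{2}\xi+e^{iuh}\mathcal Y(e^{-iuh}\xi),
\end{equation}
where $\mathcal Y(\xi)=\omega^2r^2\xi/2+\mathcal N(\xi)$. The last term and its $u$ derivative at fixed $\xi$ are bounded in $\|\cdot\|_\Lambda$, because $h$ is linear in $\bm p$ and $[h,r^2]$ is linear in $\bm r$. Hence $\xi(\tau)=e^{-i\tau p^2/2}e^{-iTh}\psi(nT)+O(\tau)$. For $\tau\le t\le T$, $\xi$ solves the equation of the driven system up to a term of order $T$.

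Let $\delta_n$ be the distance in $\|\cdot\|_\Lambda$ between the driven state and $\psi(nT)$, with $\delta_0=0$. Gronwall's inequality gives $\delta_{n+1}\le e^{CT}\delta_n+C(T^2+\sqrt\tau)$ as long as $\delta_n\le1$. When $T$ and $\sqrt\tau/T$ are small, iteration yields
\begin{equation}
\delta_n\le C'\left(T+\sqrt\tau/T\right),\qquad nT\le t_* ,
\label{gpbound}
\end{equation}
with $C'$ independent of $T$ and $\tau$. For $\tau\propto T^4$ the driven condensate follows Eq.~(\ref{gp}) with an error of order $T$.

{\it Summarizing.}
One spin-dependent pulse per period, applied at the focus of a harmonic trap, generates any SOC with no error from the finite driving frequency. Within the class (\ref{class}), drives without such a pulse have zero worst-case fidelity with a free non-Abelian linear SOC. Our identities assume harmonic lenses and refer to the times $nT$. In between, the cloud is strongly deformed. With interactions the protocol is convergent but no longer exact, and the short windows of Eqs.~(\ref{manybody}) and (\ref{gpbound}) call for strong lenses.

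We close by comparing with the two nearest approaches. The pulsed schemes \cite{xu,xyu,asj,goldman} need no trap modulation, but they require $vpT\ll1$ and leave corrections at any finite period. Equations~(\ref{exact}) and (\ref{exact2}) have neither limitation, and their SOC strength is not tied to the photon recoil. The static mapping \cite{braun,suchet} is exact, but its Rashba particle must be trapped and has the atomic position as its momentum. Its coupling tensor is restricted by Maxwell's equations, and real-space interactions become momentum dependent \cite{braun}. Our second protocol couples the spin to the true momentum, reaches every non-Abelian tensor with a real magnetic field, and retains real-space potentials and interactions up to the errors bounded above.

\end{document}
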